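\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\Ext}{\operatorname{Ext}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Epi}{\operatorname{Epi}}\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\im}{\operatorname{Im}}
\def\lr#1{\langle #1\rangle}
\def\A{\mathcal{A}}\def\C{\mathcal{C}}\def\T{\mathcal{T}}\def\U{\mathcal{U}}
\def\MH{\mathcal{MH}}\def\X{\mathbb X}\def\ZZ{\mathbb Z}\def\KK{\mathbb K}\def\NN{\mathbb N}
\def\SS{\mathfrak S}\def\m{\mathfrak m}\def\ep{\varepsilon}\def\tB{\widetilde B}\def\tr{{\rm tr}}
\def\bu{\mathbf u}\def\bv{\mathbf v}\def\bc{\mathbf c}
\def\bM{\mathbf M}\def\bN{\mathbf N}\def\bL{\mathbf L}\def\bT{\mathbf T}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
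\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Quantum cluster characters for quivers with potential]{Quantum cluster characters of Hall algebras\\ for quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finite valued quiver over a finite field, possibly with oriented cycles, and let $W$ be a potential on $Q$. We construct an algebra homomorphism from the Hall algebra of morphisms of projective modules over the Jacobian algebra to the quantum torus. It is given by a weighted quantum Caldero--Chapoton formula, and for acyclic $Q$ it is the homomorphism of \cite{DXZ,FPZ}. If $Q$ has no loops or $2$-cycles, its image lies in the quantum upper cluster algebra. As an application, every skew-symmetric quantum cluster algebra, and more generally every one with a cyclic unfolding, is a sub-quotient of a reduced product of Hall algebras of morphisms. We also show that such a realization by rigid objects is impossible for a certain skew-symmetrizable matrix of size four.
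\end{abstract}

\maketitle

\section{Introduction}
The structure constants of a Hall algebra count extensions in a category over a finite field. Ringel \cite{Rin} used this construction to obtain the positive parts of quantum groups of finite type. Green \cite{Gr} treated all hereditary algebras by means of a comultiplication, whose compatibility with the product depends on the hereditary hypothesis.

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} were quantized by Berenstein and Zelevinsky \cite{BZ}. For an acyclic valued quiver, the quantum cluster variables are obtained by counting submodules of rigid modules \cite{Qin,Rup}; this is the quantum form of the Caldero--Chapoton formula \cite{CC}. For quivers with oriented cycles, hereditary algebras are replaced by the Jacobian algebras of Derksen, Weyman and Zelevinsky \cite{DWZ1,DWZ2}. The quantum cluster monomials are then described over $\mathbb C$ by vanishing cycles, in work of Nagao \cite{Nag}, Efimov \cite{Efi} and Davison \cite{Dav} based on the integration map of Kontsevich and Soibelman \cite{KS}.

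Caldero and Keller \cite{CK} observed that cluster characters multiply much as the basis of a Hall algebra does. Berenstein and Rupel \cite{BR} made this precise with an algebra homomorphism to a quantum torus. Ding, Xu and Zhang \cite{DXZ} reached the initial variables as well by using the Hall algebra of morphisms between projectives, and so realized acyclic quantum cluster algebras with principal coefficients as sub-quotients. Fu, Peng and Zhang \cite{FPZ} factorized this homomorphism through a comultiplication and allowed more general coefficients. Their method has since led to quantum cluster multiplication theorems \cite{CDZ} and to an isomorphism of each acyclic quantum cluster algebra with the exceptional subalgebra of a quotient of a derived Hall subalgebra \cite{FuZ}. Shen, Xiao and Xu \cite{SXX} lifted the character homomorphisms to mixed complexes. All these results concern hereditary algebras. For general $2$-Calabi--Yau categories there are multiplication formulas for weighted characters (see \cite{XXY} and its references), but the weights there depend on the extensions being summed and not only on the object.

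The aim of this paper is to remove acyclicity. We first embed the Hall algebra of morphisms into an extended Hall algebra of modules. This holds for every algebra and replaces Green's formula. We then integrate, using Frobenius traces on nearby cycles. The composite is an algebra homomorphism $\Psi$ to the quantum torus, for every valued quiver with potential and every compatible pair (Theorem \ref{main}). For acyclic quivers it is the map in the main theorem of \cite{FPZ}. From multiplicativity we deduce that, in the absence of loops and $2$-cycles, all characters lie in the quantum upper cluster algebra, and that the rigid objects reached by mutation give the quantum cluster variables (Theorem \ref{cluster}). Consequently every skew-symmetric quantum cluster algebra, with arbitrary coefficients and generic parameter, is a sub-quotient of a reduced product of Hall algebras of morphisms. The same holds whenever the exchange matrix has a cyclic unfolding (Theorem \ref{generic}). One would like the same statement for all skew-symmetrizable matrices, but we prove that the required rigid objects need not exist over any algebra, Jacobian or not (Theorem \ref{nogo}). We do not describe the kernel of $\Psi$.

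The paper is organized as follows. Section 2 contains the preliminaries. The embedding and the integration map are constructed in Sections 3 and 4, and are combined in Section 5. Section 6 treats Laurent expansions and cluster variables. The realization theorem is proved in Section 7 and the obstruction in Section 8.

Throughout, $k=\mathbb F_q$, $\ell$ is a prime not dividing $q$, $\KK=\overline{\mathbb Q}_\ell$, and $v\in\KK$ is a square root of $q$. Hall algebras and quantum tori are taken over $\KK$. Vectors are columns, $e_i$ is a standard basis vector, and $[a]_+=\max(a,0)$. We write $a_U$ for the number of automorphisms of a module $U$, and $\Epi(M,U)$ for the set of epimorphisms from $M$ to $U$.

\section{Preliminaries}

\subsection{Hall algebras}
A \emph{valued quiver} $Q$ consists of field extensions $F_1,\dots,F_n$ of $k$, of finite degrees $d_1,\dots,d_n$, and a finite $k$-central bimodule $E$ over $F=\prod_iF_i$. Let $\ep_i$ be the unit of $F_i$ and $D={\rm diag}(d_i)$. We regard $\ep_jE\ep_i$ as the space of arrows $i\to j$. We call $Q$ \emph{$2$-acyclic} if $\ep_jE\ep_i$ and $\ep_iE\ep_j$ are never both nonzero, the case $i=j$ included.

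Let $\SS$ be the tensor algebra of $E$ over $F$, and $\widehat\SS$ its completion along the ideal $\m$ generated by $E$. An \emph{algebra over $Q$} is a quotient $A=\widehat\SS/I$ by a closed ideal $I\subset\m^2$. Every basic finite dimensional $k$-algebra has this form. Let $\A$ be the category of finite dimensional left $A$-modules, with simple objects $S_i$. The dimension vector $(\dim_{F_i}\ep_iU)_i$ of $U$ is denoted by $\bu$, and similarly for other letters. We always use the Euler form of $\SS$,
\[\lr{\bv,\bu}=\dim_k\Hom_F(V,U)-\dim_k\Hom_F(E\otimes_FV,U).\]
The \emph{matrix of $Q$} is $B=(b_{ij})$, where $d_ib_{ij}=\dim_k\ep_jE\ep_i-\dim_k\ep_iE\ep_j$. Thus
\begin{equation}\label{skew}\bv^\tr DB\bu=\lr{\bu,\bv}-\lr{\bv,\bu}.\end{equation}

The Hall algebra $\mathcal H(\A)$ has the isomorphism classes $[U]$ as a basis, and
\[[V]\diamond[U]=\sum_{[L]}\frac{|\Ext^1_A(V,U)_L|}{|\Hom_A(V,U)|}[L],\]
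where the subscript $L$ selects the extensions with middle term $L$. By the Riedtmann--Peng formula, the coefficient of $[L]/a_L$ in $([V]/a_V)\diamond([U]/a_U)$ is the number of submodules of $L$ isomorphic to $U$ with quotient isomorphic to $V$.

\subsection{Morphism categories}
Put $P_i=A\ep_i$. Let $\C$ be the category of morphisms $M_\bullet=(M_{-1}\xrightarrow{f}M_0)$ between finitely generated projective $A$-modules such that $M=\Coker f$ is finite dimensional. It is an exact category with the termwise exact sequences. Set $g(M_\bullet)=[M_{-1}]-[M_0]\in\ZZ^n$, where $[P_i]=e_i$. Since $A$ is semiperfect, each object has the form $C_M\oplus Z_P\oplus K_{P'}$, where $C_M$ is the minimal projective presentation of $M$, $Z_P=(P\to0)$ and $K_{P'}=(P'\xrightarrow{1}P')$. Up to summands $K_{P'}$, it is determined by $M$ and $g(M_\bullet)$.

Let $N_\bullet=(N_{-1}\xrightarrow{f'}N_0)$. Every extension of $M_\bullet$ by $N_\bullet$ has a middle term
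\[L_h=\Big(N_{-1}\oplus M_{-1}\xrightarrow{\left(\begin{smallmatrix}f'&h\\0&f\end{smallmatrix}\right)}N_0\oplus M_0\Big),\qquad h\in\Hom_A(M_{-1},N_0),\]
and this gives
\begin{equation}\label{ext}\Ext^1(M_\bullet,N_\bullet)=\Coker\big(\Hom_A(M_0,N)\to\Hom_A(M_{-1},N)\big).\end{equation}
We denote the $k$-dimension of this finite space by $e(M_\bullet,N_\bullet)$. In particular, $e(Z_{P_i},N_\bullet)=\dim_k\ep_iN$.

An object $T$ is \emph{rigid} if $e(T,T)=0$. If $T$ is rigid and has no summand $K_P$, then $T_{-1}$ and $T_0$ have no common summand. Indeed, its differential is radical, so a non-radical $h$ would give a nonzero class in (\ref{ext}).

\subsection{Compatible pairs}
Let $m\ge n$. Fix an $m\times n$ integer matrix $\tB$ with principal part $B$, and a skew-symmetric form $\Lambda$ on $\ZZ^m$ with $\Lambda(-\tB)=\binom D0$. Equivalently,
\begin{equation}\label{comp}\Lambda\big(\tB\bu,\tbinom g\alpha\big)=g^\tr D\bu\qquad(\bu,g\in\ZZ^n,\ \alpha\in\ZZ^{m-n}).\end{equation}
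In particular $\tB$ has rank $n$. The quantum torus $\T_\Lambda$ has basis $X^\gamma$, $\gamma\in\ZZ^m$, with $X^\gamma X^\delta=v^{\Lambda(\gamma,\delta)}X^{\gamma+\delta}$.

Let $\widehat\T$ be the ring of formal sums supported in finite unions of sets $\gamma+\tB\NN^n$. An element $\sum_{\bu\in\NN^n}c_\bu X^{\gamma+\tB\bu}$ with $c_0=1$ is \emph{pointed of degree $\gamma$}. Pointed elements are invertible in $\widehat\T$.

We recall the following facts from \cite{BZ}. Seeds are indexed by the vertices $t$ of an $n$-regular tree with root $t_0$. The seed $t$ has a compatible pair $(\Lambda_t,\tB_t)$ with the same $D$, and variables $X_{t,1},\dots,X_{t,m}$. Their normalized Laurent monomials $X_t^a$ span a quantum torus $\T_t$ with form $\Lambda_t$, and $\T_{t_0}=\T_\Lambda$. Mutation in a direction $j\le n$ replaces $X_{t,j}$ by
\begin{equation}\label{exch}X_{\mu_jt,j}=X_t^{-e_j+[b^t_j]_+}+X_t^{-e_j+[-b^t_j]_+},\end{equation}
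where $b^t_j$ is the $j$-th column of $\tB_t$. Every variable lies in every $\T_t$.

By \cite{Tran} and sign coherence \cite{GHKK}, $X_{t,i}$ is pointed. Its degree is denoted by $\gamma_{t,i}$, and for $i\le n$ the first $n$ entries of $\gamma_{t,i}$ form the $g$-vector $g_{t,i}$. The $\gamma_{t,i}$ form a basis of $\ZZ^m$, the $g_{t,i}$ form a basis of $\ZZ^n$, and $\Lambda_t(e_i,e_l)=\Lambda(\gamma_{t,i},\gamma_{t,l})$. If $\epsilon$ is the sign of the $j$-th $c$-vector at $t$, then \cite{FZ4,NZ}
\begin{equation}\label{grec}g_{\mu_jt,j}=-g_{t,j}+\textstyle\sum_{i\le n}[-\epsilon b^t_{ij}]_+\,g_{t,i}.\end{equation}

These facts hold over $\ZZ[\mathfrak v^{\pm1}]$ with $\mathfrak v$ an indeterminate, and they survive the specialization $\mathfrak v\mapsto v$. We write $\A_{\mathfrak v}$ for the quantum cluster algebra over $\ZZ[\mathfrak v^{\pm1}]$, with frozen variables inverted. Over $\KK$ we write $\A_v\subset\T_\Lambda$ for the quantum cluster algebra and $\U_v=\bigcap_t\T_t$ for the upper one.

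\subsection{Hall algebras of morphisms}
A \emph{decorated object} is a pair $\bM=(M_\bullet,\alpha)$ with $M_\bullet\in\C$ and $\alpha\in\ZZ^{m-n}$. Its degree is $\gamma(\bM)=\binom{g(M_\bullet)}{\alpha}$. Extension groups ignore the decorations, and a middle term $\bL_\xi$ carries the sum of the two decorations.

The algebra $\MH_\Lambda(A)$ has a basis $\X_\bM$, where $M_\bullet$ is taken up to isomorphism and up to summands $K_P$. Its product is
\begin{equation}\label{prod}\X_\bM\star\X_\bN=v^{\Lambda(\gamma(\bM),\gamma(\bN))}\,q^{-e(\bM,\bN)}\sum_{\xi\in\Ext^1(\bM,\bN)}\X_{\bL_\xi}.\end{equation}
Apart from the power of $v$, this is the average of the classes of $L_h$ for the Haar probability measure on the profinite group $\Hom_A(M_{-1},N_0)$. The product is associative, since both bracketings of a triple product average over the same block triangular matrices. We put $K_\alpha=\X_{(0,\alpha)}$.

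\begin{remark}\label{compare}
Let $Q$ be acyclic, $A=\SS$ and $m=2n$. Then $\MH_\Lambda(A)$ is the twisted localized Hall algebra of \cite[Section 6]{FPZ}, with scalars extended to $\KK$. In the notation used there, $K_\alpha\ast\X_{M\oplus P[1]}$ corresponds to $C_M\oplus Z_P$, decorated so that its degree is $\widetilde\alpha+\widetilde E'(\mathbf p-\mathbf m)$. The case $m=n$ gives the twisted derived Hall subalgebra of \cite[Section 8]{FPZ}.
\end{remark}

\section{An embedding of the Hall algebra of morphisms}
In this section $A$ is any algebra over $Q$. Let $\mathcal H^e_\Lambda(\A)=\mathcal H(\A)\otimes\T_\Lambda$ be the algebra containing both factors as subalgebras, with
\begin{equation}\label{smash}X^\gamma[U]=q^{\Lambda(\gamma,\tB\bu)}[U]X^\gamma.\end{equation}
Summing over all submodules $M'$ of $M\in\A$, put
\[\theta(M)=\sum_{M'\subset M}[M/M']=\sum_{[Y]}|\Epi(M,Y)|\,\frac{[Y]}{a_Y}.\]
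Such series of quotients appear in the Hall algebra identities of \cite{Nag,Bri}.

\begin{proposition}\label{embed}
The map $\Theta:\MH_\Lambda(A)\to\mathcal H^e_\Lambda(\A)$, $\X_\bM\mapsto\theta(M)X^{\gamma(\bM)}$, is an injective homomorphism of algebras.
\end{proposition}
\begin{proof}
Fix $Y\in\A$. An epimorphism $\Coker L_h\to Y$ is a pair of maps $b:N_0\to Y$ and $a:M_0\to Y$ which are jointly surjective and satisfy $bf'=0$ and $bh+af=0$.

Fix $b$ with $bf'=0$, and let $U$ be its image. Since $M_{-1}$ is projective, $h\mapsto bh$ is a continuous surjective homomorphism onto $\Hom_A(M_{-1},U)$. So the set of $h$ with $bh+af=0$ has measure $|\Hom_A(M_{-1},U)|^{-1}$ if $af$ has image in $U$, and is empty otherwise. The maps $a$ for which $af$ has image in $U$ and $(b,a)$ is surjective are the lifts of the epimorphisms $M\to Y/U$. Each such epimorphism has $|\Hom_A(M_0,U)|$ lifts. By (\ref{comp}),
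\[|\Hom_A(M_0,U)|/|\Hom_A(M_{-1},U)|=q^{-g(M_\bullet)^\tr D\bu}=q^{\Lambda(\gamma(\bM),\tB\bu)}.\]
Hence the average over $h$ of $|\Epi(\Coker L_h,Y)|$ is
\[\sum_{U\subset Y}q^{\Lambda(\gamma(\bM),\tB\bu)}\,|\Epi(M,Y/U)|\,|\Epi(N,U)|.\]
By (\ref{smash}), this is the coefficient of $([Y]/a_Y)X^{\gamma(\bM)}X^{\gamma(\bN)}$ in $\Theta(\X_\bM)\Theta(\X_\bN)$. Comparison with (\ref{prod}) shows that $\Theta$ is multiplicative.

Finally, $\X_\bM$ is determined by $M$ and $\gamma(\bM)$, and $\theta(M)-[M]$ involves only modules of smaller dimension. So $\Theta$ is injective.
\end{proof}

\section{Integration map on the Hall algebra of a Jacobian algebra}

\begin{definition}
A \emph{weight} on $A$ is a $\KK$-valued function $w$ on the isomorphism classes of $\A$ such that $w(0)=1$ and, for all $U,V\in\A$,
\begin{equation}\label{weight}\sum_{[L]}\frac{|\Ext^1_A(V,U)_L|}{|\Hom_A(V,U)|}\,w(L)=q^{-\lr{\bv,\bu}}\,w(V)\,w(U).\end{equation}
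\end{definition}

\begin{lemma}\label{int}
If $w$ is a weight, then the map
\[\int_w:\mathcal H^e_\Lambda(\A)\longrightarrow\T_\Lambda,\qquad[U]X^\gamma\mapsto w(U)\,v^{\lr{\bu,\bu}}X^{\tB\bu}X^\gamma,\]
is a homomorphism of algebras.
\end{lemma}
\begin{proof}
The relation (\ref{smash}) is clearly preserved. By (\ref{skew}) and (\ref{comp}),
\[\lr{\bv+\bu,\bv+\bu}-2\lr{\bv,\bu}=\lr{\bv,\bv}+\lr{\bu,\bu}+\Lambda(\tB\bv,\tB\bu).\]
Together with (\ref{weight}), this gives $\int_w[V]\diamond[U]=\int_w[V]\cdot\int_w[U]$.
\end{proof}

A \emph{potential} is an element $W\in\bigoplus_{r\ge3}E^{\otimes r}\subset\SS$. The algebra $\bar k\otimes_k\SS$ is the path algebra of a quiver. The span of the cyclic derivatives \cite{DWZ1} of $W$ in it is Galois stable, so it descends to a subspace $\partial W\subset\SS$. The \emph{Jacobian algebra} $J(Q,W)$ is the quotient of $\widehat\SS$ by the closed ideal generated by $\partial W$.

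We construct a weight on $J(Q,W)$. The construction is a finite field version of that of Kontsevich and Soibelman \cite{KS}, and part (4) of the next lemma is a form of their integral identity.

Let $\mathcal L_\psi$ be the Artin--Schreier sheaf on $\mathbb A^1_k$ attached to a nontrivial additive character of $k$. Fix a lift $\varphi$ of the geometric Frobenius to the absolute Galois group of $k((s))$. For a polynomial function $f$ on a finite dimensional $k$-vector space $Z$, let $\mathcal L_f$ be the pullback of $\mathcal L_\psi$ to $Z_{k((s))}$ along $f/s$. Let $R\Psi$ denote nearby cycles over $k[[s]]$. For $z\in Z(k)$ put
\[w_f(z)=\sum_i(-1)^i\operatorname{Tr}\big(\varphi,(R^i\Psi\mathcal L_f)_{\bar z}\big).\]
This number is invariant under $k$-isomorphisms of the triple $(Z,f,z)$.

\begin{lemma}\label{nearby}
\begin{itemize}
\item[(1)] If $f=0$, then $w_f=1$.
\item[(2)] For the function $f(z)+f'(z')$ on $Z\times Z'$, one has $w_{f+f'}(z,z')=w_f(z)w_{f'}(z')$.
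\item[(3)] If $df\neq0$ at $z$, then $w_f(z)=0$.
\item[(4)] Let $\mathbb G_m$ act on $Z=Z^+\times Z^0\times Z^-$ with weights $1,0,-1$. Let $f$ be invariant and $f_0=f|_{Z^0}$. Then, for $z\in Z^0(k)$,
\[\sum_{y\in Z^+(k)}w_f(y,z,0)=|Z^+(k)|\,w_{f_0}(z).\]
\end{itemize}
\end{lemma}
\begin{proof}
(1) is the local acyclicity of smooth morphisms. (2) follows from the Galois equivariant isomorphism $R\Psi(\mathcal F\boxtimes\mathcal F')\cong R\Psi\mathcal F\boxtimes R\Psi\mathcal F'$ of \cite[Th\'eor\`eme 4.7]{Ill}.

(3) By smooth base change we may take $Z=\mathbb A^1$ and $f(x)=x$. The extension by zero of $\mathcal L_\psi(xx')$ to $\mathbb A^1_x\times\mathbb P^1_{x'}$ is locally acyclic over $\mathbb P^1_{x'}$ by \cite[Th\'eor\`eme 1.3.1.2]{Lau}. At $x'=1/s=\infty$ this says that $R\Psi\mathcal L_f=0$.

(4) Let $\iota:Z^+\times Z^0\to Z$ be the inclusion of the attracting locus and $\pi:Z^+\times Z^0\to Z^0$ the projection. On $\mathbb G_m$-equivariant complexes, the hyperbolic localization $R\pi_!\iota^*$ commutes with $R\Psi$, compatibly with the Galois action. This is \cite[Theorem 3.3]{Ric}; see \cite[Section 6]{HR} for $\ell$-adic coefficients. As $f$ is invariant, $\mathcal L_f$ is equivariant and $f\iota=f_0\pi$. With $a=\dim Z^+$ we obtain
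\[R\pi_!\iota^*R\Psi\mathcal L_f\cong R\Psi R\pi_!\pi^*\mathcal L_{f_0}\cong R\Psi\mathcal L_{f_0}(-a)[-2a].\]
Take the trace of $\varphi$ at $\bar z$ and apply the Grothendieck--Lefschetz formula on the left.
\end{proof}

For a finite $F$-module $V$, the points $x$ of $R_V=\Hom_F(E\otimes_FV,V)$ are the $\SS$-module structures on $V$. Let $f_V(x)$ be the $k$-linear trace of $W$ on $(V,x)$. It is a polynomial function on $R_V$. Define $w_W(V,x)=w_{f_V}(x)$, which depends only on the isomorphism class of the module.

\begin{proposition}\label{exist}
The function $w_W$ is a weight on $J(Q,W)$. If $Q$ has no loops, then $w_W(S_i)=1$ for all $i$. If $W=0$, then $w_W=1$.
\end{proposition}
\begin{proof}
Over $\bar k$, the partial derivatives of $f_V$ at $x$ are the matrix entries of the cyclic derivatives of $W$ acting on $(V,x)$. By Lemma \ref{nearby}(3), $w_W$ therefore vanishes on every nilpotent $\SS$-module which is not a $J(Q,W)$-module.

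Let $U,V$ be $J(Q,W)$-modules. Scaling $U$ gives a $\mathbb G_m$-action on $R_{U\oplus V}$ which preserves $f_{U\oplus V}$. For this action $Z^0=R_U\times R_V$, $f_0=f_U+f_V$ and $Z^+=\Hom_F(E\otimes_FV,U)$. A point $y\in Z^+$ defines an extension $L_y$ of $V$ by $U$, which is nilpotent. Parts (2) and (4) of Lemma \ref{nearby} give
\[\textstyle\sum_yw_W(L_y)=|Z^+(k)|\,w_W(V)\,w_W(U).\]
The standard exact sequence
\[0\to\Hom_\SS(V,U)\to\Hom_F(V,U)\to Z^+\to\Ext^1_\SS(V,U)\to0\]
shows that each extension class occurs $|\Hom_F(V,U)|/|\Hom_\SS(V,U)|$ times. Only extensions of $J(Q,W)$-modules contribute, so (\ref{weight}) follows. The remaining statements, and $w_W(0)=1$, follow from Lemma \ref{nearby}(1).
\end{proof}

\begin{example}
Let $Q$ be the cycle $1\to2\to3\to1$ with all $F_i=k$, and let $W$ be this cycle. Then $w_W=1$ on modules supported on at most two vertices, and $P_1$ has composition factors $S_1,S_2$. Equation (\ref{weight}) for $(V,U)=(P_1,S_3)$ gives $w_W(P_1\oplus S_3)=q$. For $(S_1,S_2\oplus S_3)$ it then gives $w_W(S_1\oplus S_2\oplus S_3)=2q-q^2$. In particular, the constant function $1$ is not a weight.
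\end{example}

\section{Factorization of the quantum cluster character}
Given a weight $w$ on $A$, define $\Psi$ as the composite
\[\MH_\Lambda(A)\xrightarrow{\ \Theta\ }\mathcal H^e_\Lambda(\A)\xrightarrow{\ \int_w\ }\T_\Lambda,\]
and call $X_\bM=\Psi(\X_\bM)$ the \emph{quantum cluster character} of $\bM$. Let ${\rm Gr}_{\mathbf e}M$ be the set of submodules of $M$ with dimension vector $\mathbf e$.

\begin{theorem}\label{main}
Let $Q$ be any finite valued quiver, $W$ any potential, and $(\Lambda,\tB)$ any compatible pair whose principal part is the matrix of $Q$. Let $A=J(Q,W)$ and $w=w_W$; more generally, let $A$ be any algebra over $Q$ with a weight $w$. Then $\Psi:\MH_\Lambda(A)\to\T_\Lambda$ is a homomorphism of algebras, and
\[X_\bM=\sum_{\bu}v^{\lr{\bu,\bu}+g(M_\bullet)^\tr D\bu}\Big(\sum_{M'\in{\rm Gr}_{\mathbf m-\bu}M}w(M/M')\Big)X^{\gamma(\bM)+\tB\bu}.\]
In particular, $X_\bM$ is pointed of degree $\gamma(\bM)$.
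\end{theorem}
\begin{proof}
Combine Proposition \ref{embed}, Lemma \ref{int} and Proposition \ref{exist}. For the formula, note that $X^{\tB\bu}X^{\gamma(\bM)}=v^{g(M_\bullet)^\tr D\bu}X^{\gamma(\bM)+\tB\bu}$ by (\ref{comp}).
\end{proof}

\begin{corollary}\label{mult}
For all decorated objects $\bM$ and $\bN$,
\[X_\bM X_\bN=v^{\Lambda(\gamma(\bM),\gamma(\bN))}\,q^{-e(\bM,\bN)}\sum_{\xi\in\Ext^1(\bM,\bN)}X_{\bL_\xi}.\]
\end{corollary}

\begin{remark}
Let $Q$ be acyclic and $W=0$, so that $w=1$. For $M_\bullet=C_M\oplus Z_P$ we have $g(M_\bullet)^\tr D\bu=\lr{\mathbf p-\mathbf m,\bu}$. With $\mathbf e=\mathbf m-\bu$ and the identification in Remark \ref{compare}, the formula becomes
\[\sum_{\mathbf e}v^{\lr{\mathbf p-\mathbf e,\mathbf m-\mathbf e}}|{\rm Gr}_{\mathbf e}M|\,X^{\widetilde E'(\mathbf p-\mathbf e)-\widetilde E(\mathbf m-\mathbf e)}.\]
This is the main theorem of \cite{FPZ}.
\end{remark}

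\section{Laurent expansions and cluster variables}
The first lemma is due to Berenstein and Zelevinsky \cite[Section 5]{BZ} for a generic parameter. As $v$ is specialized here, we include the argument. Fix a seed $t$ and write $X_j=X_{t,j}$ and $X_j'=X_{\mu_jt,j}$. Let $\T^j\subset\T_t$ be the subtorus generated by the $X_l^{\pm1}$ with $l\ne j$.

\begin{lemma}\label{star}
\begin{itemize}
\item[(1)] $\T_t\cap\T_{\mu_jt}=\bigoplus_{r\ge0}X_j^r\T^j\oplus\bigoplus_{r>0}(X'_j)^r\T^j$, and this is the decomposition by degree in $X_j$.
\item[(2)] $\U_v=\T_t\cap\bigcap_{j\le n}\T_{\mu_jt}$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The element $X'_j$ is homogeneous of degree $-1$ in $X_j$. Suppose that $Y=\sum_r(X'_j)^rZ_r$, with $Z_r\in\T^j$, lies in $\T_t$. Multiplying by a large power of $X_j'$ shows that $(X'_j)^rZ_r$ is the component of $Y$ of degree $-r$. This gives one inclusion, and the other is clear.

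(2) Let $i\neq j$ and $\T^{ij}=\T^i\cap\T^j$. Let $\mathcal R$ be the algebra generated by $\T^{ij}$ and $X_i,X_i',X_j,X_j'$. By the Laurent phenomenon, $\mathcal R$ is contained in $\T_t$, $\T_{\mu_it}$, $\T_{\mu_jt}$ and $\T_{\mu_i\mu_jt}$. It suffices to show that an element $Y$ of the first three tori lies in $\mathcal R$. For then the right side of (2) is unchanged by mutation.

Suppose $b^t_{ij}\ne0$, and grade by the degree in $X_i$. Then $X'_j$ is the sum of a monomial in $X_j^{-1}\T^{ij}$ and a monomial of positive degree. So each $Z\in\T^i$ is the degree zero component of some $\widetilde Z\in\mathcal R$ without components of negative degree. If the lowest component of $Y$ has degree $-r<0$, it has the form $(X'_i)^rZ$ by (1), and we replace $Y$ by $Y-(X'_i)^r\widetilde Z$. Thus we may assume that $Y$ has no components of negative degree. Now decompose $Y$ as in (1) for the direction $j$. Since the lowest degree of $X_j'$ is zero, the coefficients in $\T^j$ contain no negative power of $X_i$. Hence $Y\in\mathcal R$.

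Suppose $b^t_{ij}=0$. By (1) we may assume $Y=X_i^{-r}X_j^{-s}Z$ with $Z\in\T^{ij}$. The monomials $y_i=X_t^{b^t_i}$ and $y_j=X_t^{b^t_j}$ are central in $\T^{ij}$, which is a free module over $\KK[y_i^{\pm1},y_j^{\pm1}]$. Moreover $y_i$ commutes with $X_j$, and $y_j$ with $X_i$. Up to units of $\T^{ij}$ we have $(X'_i)^r=X_i^{-r}f(y_i)$ and $(X'_j)^s=X_j^{-s}f'(y_j)$ for polynomials $f,f'$; put $f=1$ if $r\le0$ and $f'=1$ if $s\le0$. By (1), $Z$ is divisible by $f(y_i)$ and by $f'(y_j)$. It is therefore divisible by their product, and $Y\in\mathcal R$.
\end{proof}

In the rest of this section $A$ is an algebra over $Q$ with a weight $w$. Denote by $X_t^{[\gamma]}$ the normalized monomial in $\T_t$ which is pointed of degree $\gamma$. By triangularity, each character has a unique expansion in $\widehat\T$,
\begin{equation}\label{expand}X_\bM=\sum_{\bu\in\NN^n}c_\bu X_t^{[\gamma(\bM)+\tB\bu]},\qquad c_0=1.\end{equation}

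\begin{proposition}\label{laurent}
Suppose that $X_{t,i}=X_{\bT_i}$ for rigid decorated objects $\bT_1,\dots,\bT_n$. If $c_\bu\ne0$ in $(\ref{expand})$, then
\[-e(\bM,\bT_i)\le g_{t,i}^\tr D\bu\le e(\bT_i,\bM)\qquad(1\le i\le n).\]
In particular, $X_\bM\in\T_t$ for every $\bM$.
\end{proposition}
\begin{proof}
Write $\bT=\bT_i$, $e^+=e(\bT,\bM)$, $e^-=e(\bM,\bT)$ and $\lambda=\Lambda(\gamma(\bT),\gamma(\bM))$. Let $\Ad$ be the map $Y\mapsto X_\bT YX_\bT^{-1}$ on $\widehat\T$. We claim that $X_\bM$ is killed by a product of operators $\Ad-q^{\lambda+r}$ with $-e^+\le r\le e^-$. We use induction on $e^++e^-$.

Apply Corollary \ref{mult} in both orders. The split terms cancel, and we obtain
\[v^{-\lambda}q^{e^+}X_\bT X_\bM-v^{\lambda}q^{e^-}X_\bM X_\bT=\sum_{0\ne\xi\in\Ext^1(\bT,\bM)}X_{\bL_\xi}-\sum_{0\ne\eta\in\Ext^1(\bM,\bT)}X_{\bL_\eta}.\]
So $(\Ad-q^{\lambda+e^--e^+})X_\bM$ is a linear combination of elements $X_\bL X_\bT^{-1}$, where $\bL$ is the middle term of a non-split extension.

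For $\bL=\bL_\xi$, the rigidity of $\bT$ gives exact sequences
\[\Hom(\bT,\bT)\to\Ext^1(\bT,\bM)\to\Ext^1(\bT,\bL)\to0,\quad0\to\Ext^1(\bL,\bT)\to\Ext^1(\bM,\bT),\]
in which the identity of $\bT$ maps to $\xi\neq0$. Thus $e(\bT,\bL)<e^+$ and $e(\bL,\bT)\le e^-$. Dually, $e(\bT,\bL)\le e^+$ and $e(\bL,\bT)<e^-$ for $\bL=\bL_\eta$. In both cases $\Lambda(\gamma(\bT),\gamma(\bL))=\lambda$. Since $\Ad$ commutes with right multiplication by $X_\bT^{-1}$, the claim follows by induction.

By (\ref{comp}), $\Ad$ multiplies the $\bu$-th term of (\ref{expand}) by $q^{\lambda-g_{t,i}^\tr D\bu}$. As $q$ is not a root of unity in $\KK$, the claim gives the inequalities. The $g_{t,i}$ form a basis, so only finitely many $\bu$ satisfy them.
\end{proof}

\begin{definition}\label{cat}
An algebra $A$ \emph{categorifies} a path in the tree starting at $t_0$ if there are indecomposable objects $T_{t,i}\in\C$, for $t$ on the path and $1\le i\le n$, such that:
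\begin{itemize}
\item[(C1)] $T_{t_0,i}=Z_{P_i}$, $g(T_{t,i})=g_{t,i}$, and $e(T_{t,i},T_{t,l})=0$ for all $i,l$;
\item[(C2)] for each step $t'=\mu_jt$ of the path, $T_{t',i}\cong T_{t,i}$ for $i\ne j$, and
\[e(T_{t,j},T_{t',j})+e(T_{t',j},T_{t,j})=d_j.\]
\end{itemize}
We write $\bT_{t,i}$ for $T_{t,i}$, decorated so that its degree is $\gamma_{t,i}$.
\end{definition}

This is a form of the non-degeneracy of a potential; see Section 7.

\begin{theorem}\label{cluster}
Let $Q$ be $2$-acyclic and $w(S_i)=1$ for all $i$. For instance, let $A=J(Q,W)$ and $w=w_W$, with $W$ arbitrary.
\begin{itemize}
\item[(1)] The image of $\Psi$ is contained in $\U_v$.
\item[(2)] If $A$ categorifies a path, then $X_{\bT_{t,i}}=X_{t,i}$ for all $t$ on the path and all $i\le n$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) The objects $Z_{P_i}$ are rigid, and with zero decoration their characters are the $X^{e_i}$. Since $Q$ is $2$-acyclic, $C_{S_j}$ has the form $\bigoplus_iP_i^{[-b_{ij}]_+}\to P_j$. It is rigid by (\ref{ext}). Let $b_j$ be the $j$-th column of $\tB$, and decorate $C_{S_j}$ so that its degree is $\gamma=-e_j+[-b_j]_+$. By Theorem \ref{main}, its character is $X^\gamma+X^{\gamma+b_j}=X_{\mu_jt_0,j}$. So Proposition \ref{laurent} applies to every seed $\mu_jt_0$. Now use Lemma \ref{star}(2).

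(2) We use induction along the path. Assume the statement at $t$, let $t'=\mu_jt$, and put $Y=X_{\bT_{t',j}}$. We must show that $Y=X_{t',j}$.

Write (\ref{exch}) as $X_{t',j}=X_t^a+X_t^{a'}$. The sum and both summands are pointed. So we may assume that $X_t^a$ has degree $\gamma_{t',j}$ and that $X_t^{a'}$ has degree $\gamma_{t',j}+\tB\bc$, with $0\ne\bc\in\NN^n$. As $a'-a=\pm b^t_j$, compatibility at $t$ gives
\[g_{t,i}^\tr D\bc=\Lambda(\tB\bc,\gamma_{t,i})=\Lambda_t(a'-a,e_i)=\pm\delta_{ij}d_j.\]
Expand $Y$ as in (\ref{expand}), and let $c_\bu\neq0$. By Proposition \ref{laurent}, (C1) and (C2), we have $g_{t,i}^\tr D\bu=0$ for $i\ne j$, and $|g_{t,j}^\tr D\bu|\le d_j$. Hence $\bu=r\bc$ for a rational number $r$ with $0\le r\le1$. As $c_0=1$, the difference $Y-X_{t',j}$ is a linear combination of monomials
\begin{equation}\label{short}X_t^{a+r(a'-a)},\qquad0<r\le1.\end{equation}
They all have degree $-1$ in $X_{t,j}$. By part (1), the difference lies in $\T_t\cap\T_{t'}$. So it equals $X_{t',j}Z$ for some $Z\in\T^j$, by Lemma \ref{star}(1).

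Grade $\T_t$ by a rational linear form on exponents which takes the value $1$ on $a'-a$. If $Z\ne0$, then the highest and lowest degrees in $X_{t',j}Z$ differ by at least $1$, because $\T_t$ is a domain. This contradicts (\ref{short}). Hence $Z=0$.
\end{proof}

\begin{corollary}\label{sandwich}
Keep the hypotheses of Theorem $\ref{cluster}$. Suppose that $A$ categorifies a set of paths whose cluster variables, together with the inverses of the frozen variables, generate $\A_v$. Then
\[\A_v\subseteq\im\Psi\subseteq\U_v.\]
So $\A_v$ is a sub-quotient of $\MH_\Lambda(A)$, and it is a quotient if $\A_v=\U_v$.
\end{corollary}

\section{Realization of quantum cluster algebras}
Let $\overline Q$ be a finite quiver with an automorphism $\sigma$ whose orbits on vertices are $O_1,\dots,O_n$, with $|O_i|=d_i$. Call it \emph{admissible} if, for all $i$ and $j$ (possibly equal), it does not have arrows both from $O_i$ to $O_j$ and from $O_j$ to $O_i$. The mutations at the vertices of one orbit then commute, and their composite is an \emph{orbit mutation}.

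We call $(\overline Q,\sigma)$ a \emph{cyclic unfolding} of $(B,D)$ if it remains admissible under all sequences of orbit mutations, and $d_ib_{ij}$ is the number of arrows from $O_i$ to $O_j$ minus the number from $O_j$ to $O_i$. The second condition then persists under mutation.

\begin{example}
If $B$ is skew-symmetric, then $d_i$ is constant on each connected component of its quiver. Taking $d_i$ cyclically permuted copies of each component gives a cyclic unfolding.

If the $d_i$ are pairwise coprime, as in \cite{LZ}, draw $[b_{ij}]_+/d_j$ arrows from each vertex of $O_i$ to each vertex of $O_j$. Admissibility persists because $\sigma$ is transitive on $O_i\times O_j$ for $i\ne j$.

In the language of bimodules, cyclic unfoldings are the good modulations of Fei. By \cite[Theorem E]{Fei} they exist for all matrices obtained from one vertex by triangular extensions and mutations, and in particular for acyclic matrices.
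\end{example}

Definition \ref{cat} makes sense over any field. We use the following results on a quiver $\overline Q$ without loops or $2$-cycles, over $\mathbb C$.
\begin{itemize}
\item[(a)] There are countably many nonzero polynomials in the coefficients of a formal potential whose non-vanishing makes it non-degenerate \cite[Corollary 7.4]{DWZ1}.
\item[(b)] The Jacobian algebra of a non-degenerate potential categorifies every path. The dimension vector of $\Coker T_{t,x}$ is the top exponent of the corresponding $F$-polynomial, so it does not depend on the potential.
\end{itemize}
Statement (b) is the dual of \cite[Theorems 5.1 and 7.1, Proposition 10.4]{DWZ2}; see also \cite{Pla}. The objects $T_{t,x}$ correspond to the mutations of the negative simple decorated representations. The number $e(M_\bullet,N_\bullet)+e(N_\bullet,M_\bullet)$ is the mutation invariant $E^{\rm sym}$ of \cite{DWZ2}.

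\begin{proposition}\label{spread}
Suppose that $(B,D)$ has a cyclic unfolding, and let $r\ge1$. Over every finite field $k$ of sufficiently large characteristic, there are a $2$-acyclic valued quiver $Q$ with matrix $B$ and degrees $d_i$, and a potential $W$, such that $J(Q,W)$ categorifies all paths of length at most $r$.
\end{proposition}
\begin{proof}
\emph{Truncation.} Let $\Sigma$ be the finite set of paths for $\overline Q$ of length at most $r\max_id_i$. Choose $N$ larger than the dimensions of all the cokernels that (b) attaches to $\Sigma$. Let $J$ be a Jacobian algebra and $J_N=J/\m^N$.

Consider morphisms of projectives whose cokernel $M$ is killed by $\m^{N-1}$. Reduction from $J$ to $J_N$ preserves $M$ and $g$, and hence $e(-,-)$ by (\ref{ext}). It preserves $\Ext^1(M,S_i)$, and hence minimal presentations and indecomposability. By Nakayama's lemma, every such morphism over $J_N$ lifts to one over $J$ with the same cokernel. So we may work with $J_N$, which depends only on the terms of the potential of length at most $N$.

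\emph{Spreading out.} Let $\mathbb W$ be the affine space over $\ZZ$ with the cycles of $\overline Q$ of length at most $N$ as a basis. Consider the condition that $J_N$ categorifies $\Sigma$ with cokernels killed by $\m^{N-1}$. The terms of the morphisms are fixed by their $g$-vectors, so this is a first order condition on a point of $\mathbb W$ over an algebraically closed field. By Chevalley's theorem it defines a constructible subset of $\mathbb W$. By (a) and (b) this subset is dense in $\mathbb W(\mathbb C)$. Hence it contains the set $\{\phi\ne0\}$ for some nonzero integer polynomial $\phi$. Let the characteristic of $k$ exceed $\deg\phi$ and the absolute values of the coefficients of $\phi$.

Let ${\rm Fr}$ act on $\bar k\overline Q$ by $\sigma$ on paths and by the $q$-th power on scalars. Its fixed ring is the tensor algebra of a $2$-acyclic valued quiver $Q$ with matrix $B$. Its fixed points in $\mathbb W(\bar k)$ form a $k$-structure. Since $q>\deg\phi$, one of them, say $W$, satisfies $\phi(W)\ne0$. For $J=J(Q,W)$, the algebra $\bar k\otimes J_N$ thus categorifies $\Sigma$. Call the objects $\overline T_{t,x}$.

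\emph{Descent.} By (\ref{ext}), the orbit of a rigid morphism $P\to P'$ under the connected group ${\rm Aut}P\times{\rm Aut}P'$ is open in $\Hom(P,P')$. So a rigid object over $\bar k\otimes J_N$ without summands $K_P$ is determined by its $g$-vector.

Let $t$ be a seed of $B$ at distance at most $r$ from $t_0$. We also write $t$ for the seed of $\overline Q$ given by the corresponding orbit mutations. The $c$-vectors and $g$-vectors of this seed are $\sigma$-equivariant, so the $c$-vectors indexed by one orbit have the same sign. Summing the recursions for $c$-vectors and $g$-vectors over orbits gives those for $B$; see (\ref{grec}). It follows that $\overline T=\bigoplus_{x\in O_i}\overline T_{t,x}$ is a rigid morphism
\[\bar k\otimes P\to\bar k\otimes P',\qquad[P]-[P']=g_{t,i},\]
for projective $J_N$-modules $P,P'$. Its orbit is the unique open orbit, so it is Frobenius stable. By Lang's theorem it contains a $k$-point $T_{t,i}$. This object is indecomposable, because Frobenius permutes the indecomposable summands of $\overline T$ transitively.

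Extension groups commute with extension of scalars, so (C1) holds. Let $t'=\mu_jt$ and $x,y\in O_j$. The objects $\overline T_{t,x}$ and $\overline T_{t',y}$ belong to a common seed of $\overline Q$ if $x\ne y$, and form an exchange pair if $x=y$; to see this, mutate at $y$ first. The sum in (C2) is therefore $|O_j|=d_j$. The isomorphisms in (C2) hold over $\bar k$, and hence over $k$ by the Noether--Deuring theorem.
\end{proof}

Choose primes $p_1<p_2<\cdots$, different from $\ell$, and Jacobian algebras $J^{(r)}$ over $\mathbb F_{p_r}$, such that $J^{(r)}$ categorifies all paths of length at most $r$. Form the reduced product
\[\MH_\Lambda^\infty=\prod_r\MH_\Lambda(J^{(r)})\Big/\bigoplus_r\MH_\Lambda(J^{(r)}).\]
It is a $\ZZ[\mathfrak v^{\pm1}]$-algebra, with $\mathfrak v$ acting as the sequence of the chosen square roots $v_r$ of $p_r$. For given $t$ and $i$, the element $\X_{\bT_{t,i}}$ is defined for all large $r$, so it gives an element of $\MH_\Lambda^\infty$. Let $\mathcal{MC}_\Lambda^\infty$ be the $\ZZ[\mathfrak v^{\pm1}]$-subalgebra generated by these elements and the $K_\alpha$.

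\begin{theorem}\label{generic}
Let $(\Lambda,\tB)$ be a compatible pair such that $(B,D)$ has a cyclic unfolding, for example one with $B$ skew-symmetric. There is a surjective homomorphism of $\ZZ[\mathfrak v^{\pm1}]$-algebras
\[\mathcal{MC}_\Lambda^\infty\longrightarrow\A_{\mathfrak v},\qquad\X_{\bT_{t,i}}\mapsto X_{t,i},\quad K_\alpha\mapsto X^{\binom0\alpha}.\]
If $\A_{\mathfrak v}$ is finitely generated, then over every finite field of sufficiently large characteristic a single Jacobian algebra satisfies $\A_v\subseteq\im\Psi\subseteq\U_v$.
\end{theorem}
\begin{proof}
The maps $\Psi$ of Theorem \ref{main} induce a homomorphism from $\MH^\infty_\Lambda$ to the reduced product of the specialized tori. A nonzero Laurent polynomial vanishes at only finitely many $v_r$, so the torus over $\ZZ[\mathfrak v^{\pm1}]$ embeds in that reduced product. By Theorem \ref{cluster}(2), the generators of $\mathcal{MC}^\infty_\Lambda$ are sent to the generators of $\A_{\mathfrak v}$. The last statement follows from Proposition \ref{spread} and Corollary \ref{sandwich}.
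\end{proof}

\begin{remark}
The reduced product makes the parameter generic. It also avoids a question which we do not answer: whether all paths can always be categorified over a single finite field.
\end{remark}

\section{An obstruction in the skew-symmetrizable case}
Theorems \ref{main} and \ref{cluster} allow algebras which are not Jacobian. One may therefore hope that some algebra categorifies the paths of any given skew-symmetrizable matrix. We show that this is false. Let
\[B=\begin{pmatrix}0&3&0&-3\\-1&0&1&0\\0&-2&0&2\\1&0&-1&0\end{pmatrix}.\]
Its symmetrizers are $D=d\cdot{\rm diag}(2,6,3,6)$ with $d\ge1$. Up to relabelling and sign, $B$ is the transpose of a matrix in \cite[Example 14.4]{LZ}. Obstructions to the existence of non-degenerate potentials were found by Demonet \cite{Dem} for group species and, for a four-vertex matrix dual to that of \cite{LZ}, by Fei \cite{Fei}. The next result allows arbitrary relations.

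\begin{theorem}\label{nogo}
Let $k$ be a finite field and $D$ a symmetrizer of $B$. No algebra $A$ over a valued quiver with degrees $d_1,\dots,d_4$ categorifies all paths of length at most $3$ for $B$.
\end{theorem}
\begin{proof}
Suppose that $A$ does. By (C1), (C2) and (\ref{ext}), the object $T_{\mu_jt_0,j}$ has cokernel $S_j$, so it is $C_{S_j}$. Its $g$-vector determines the dimensions of the spaces $\ep_iE\ep_j$. We find that the quiver is the cycle $1\to2\to3\to4\to1$, and that each of its four bimodules has $k$-dimension $6d$.

By (\ref{grec}), mutation at $3,2,1$, in this order, gives successively the new $g$-vectors
\[e_4-e_3,\qquad2e_4-e_2,\qquad e_4-e_1.\]
Mutation at $1,3,2$ gives
\[e_2-e_1,\qquad e_4-e_3,\qquad2e_2-3e_1.\]
So there are indecomposable rigid objects $T'=(P_4\to P_1)$ and $T''=(P_2^2\to P_1^3)$. The differential of $T'$ is nonzero, whence $\ep_4A\ep_1\ne0$. The second path does not mutate at $4$, so $e(Z_{P_4},T'')=0$. This means that $T''$ induces a surjection
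\begin{equation}\label{surj}(\ep_4A\ep_2)^2\longrightarrow(\ep_4A\ep_1)^3.\end{equation}

Let $\Pi=\ep_4E\ep_3\otimes_{F_3}\ep_3E\ep_2$, and write $\ep_2E\ep_1=F_2a$. In $A/\m^4$, the space $\ep_4(A/\m^4)\ep_1$ equals $\Pi a\cong\Pi/\rho$, where $\rho=\{x\in\Pi\mid xa=0\}$.

We claim that $\rho$ is a right $F_2$-subspace. It is stable under left multiplication by $F_4$. The right action of $F_1$ on $a$ is the left action of the subfield of $F_2$ of degree $2d$, so $\rho$ is stable under that subfield. The bimodules $\ep_3E\ep_2$ and $\ep_4E\ep_3$ are one dimensional over $F_2$ and $F_4$, respectively. Hence the subfield of $F_2$ of degree $3d$ acts on $\Pi$, through $F_3$, by left multiplication by elements of $F_4$. So $\rho$ is stable under this subfield too. The two subfields generate $F_2$, which proves the claim.

Modulo $\m^4$, the map (\ref{surj}) yields a surjection $\Pi^2\to(\Pi/\rho)^3$ given by right multiplication by a $2\times3$ matrix over $F_2$. By the claim it factors through $(\Pi/\rho)^2$. This forces $\Pi/\rho=0$, that is, $\ep_4A\ep_1\subset\m^4$. Every longer path from $1$ to $4$ begins with a path of length three from $1$ to $4$. Thus $\ep_4A\ep_1\subset\m\,\ep_4A\ep_1$, and so $\ep_4A\ep_1\subset\bigcap_N\m^N=0$. This is a contradiction.
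\end{proof}

Thus some hypothesis on $(B,D)$ is needed in Proposition \ref{spread}, although Theorem \ref{main} and Theorem \ref{cluster}(1) still apply to this matrix. We do not know whether a cyclic unfolding is necessary for the conclusion of Proposition \ref{spread} when non-Jacobian algebras are allowed.

\begin{thebibliography}{99}
\bibitem{BR} A. Berenstein, D. Rupel, Quantum cluster characters of Hall algebras, Selecta Math. 21 (2015).
\bibitem{BZ} A. Berenstein, A. Zelevinsky, Quantum cluster algebras, Adv. Math. 195 (2005).
\bibitem{Bri} T. Bridgeland, Scattering diagrams, Hall algebras and stability conditions, Algebr. Geom. 4 (2017).
\bibitem{CC} P. Caldero, F. Chapoton, Cluster algebras as Hall algebras of quiver representations, Comment. Math. Helv. 81 (2006).
\bibitem{CK} P. Caldero, B. Keller, From triangulated categories to cluster algebras, Invent. Math. 172 (2008).
\bibitem{CDZ} X. Chen, M. Ding, H. Zhang, The cluster multiplication theorem for acyclic quantum cluster algebras, arXiv:2108.03558.
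\bibitem{Dav} B. Davison, Positivity for quantum cluster algebras, Ann. of Math. 187 (2018).
\bibitem{Dem} L. Demonet, Mutations of group species with potentials and their representations. Applications to cluster algebras, arXiv:1003.5078.
\bibitem{DWZ1} H. Derksen, J. Weyman, A. Zelevinsky, Quivers with potentials and their representations I: Mutations, Selecta Math. 14 (2008).
\bibitem{DWZ2} H. Derksen, J. Weyman, A. Zelevinsky, Quivers with potentials and their representations II: Applications to cluster algebras, J. Amer. Math. Soc. 23 (2010).
\bibitem{DXZ} M. Ding, F. Xu, H. Zhang, Acyclic quantum cluster algebras via Hall algebras of morphisms, arXiv:1903.00864.
\bibitem{Efi} A. Efimov, Quantum cluster variables via vanishing cycles, arXiv:1112.3601.
\bibitem{Fei} J. Fei, Ramified quivers with potentials, monodromy characters, and cluster bases I, arXiv:2610.09868.
\bibitem{FZ1} S. Fomin, A. Zelevinsky, Cluster algebras I: Foundations, J. Amer. Math. Soc. 15 (2002).
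\bibitem{FZ4} S. Fomin, A. Zelevinsky, Cluster algebras IV: Coefficients, Compos. Math. 143 (2007).
\bibitem{FPZ} C. Fu, L. Peng, H. Zhang, Quantum cluster characters of Hall algebras revisited, arXiv:2005.10617.
\bibitem{FuZ} C. Fu, H. Zhang, Acyclic quantum cluster algebras via Hall algebras associated to cluster categories, arXiv:2609.14388.
\bibitem{Gr} J. A. Green, Hall algebras, hereditary algebras and quantum groups, Invent. Math. 120 (1995).
\bibitem{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, Canonical bases for cluster algebras, J. Amer. Math. Soc. 31 (2018).
\bibitem{HR} T. Haines, T. Richarz, The test function conjecture for parahoric local models, arXiv:1801.07094.
\bibitem{Ill} L. Illusie, Autour du th\'eor\`eme de monodromie locale, Ast\'erisque 223 (1994).
\bibitem{KS} M. Kontsevich, Y. Soibelman, Stability structures, motivic Donaldson--Thomas invariants and cluster transformations, arXiv:0811.2435.
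\bibitem{LZ} D. Labardini-Fragoso, A. Zelevinsky, Strongly primitive species with potentials I: Mutations, arXiv:1306.3495.
\bibitem{Lau} G. Laumon, Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil, Publ. Math. IH\'ES 65 (1987).
\bibitem{Nag} K. Nagao, Donaldson--Thomas theory and cluster algebras, Duke Math. J. 162 (2013).
\bibitem{NZ} T. Nakanishi, A. Zelevinsky, On tropical dualities in cluster algebras, Contemp. Math. 565 (2012).
\bibitem{Pla} P.-G. Plamondon, Cluster algebras via cluster categories with infinite-dimensional morphism spaces, Compos. Math. 147 (2011).
\bibitem{Qin} F. Qin, Quantum cluster variables via Serre polynomials, J. Reine Angew. Math. 668 (2012).
\bibitem{Ric} T. Richarz, Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles, J. Algebraic Geom. 28 (2019).
\bibitem{Rin} C. M. Ringel, Hall algebras and quantum groups, Invent. Math. 101 (1990).
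\bibitem{Rup} D. Rupel, Quantum cluster characters for valued quivers, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{SXX} C. Shen, J. Xiao, F. Xu, A geometric realization of quantum cluster characters and multiplication formula, arXiv:2611.36913.
\bibitem{Tran} T. Tran, $F$-polynomials in quantum cluster algebras, Algebr. Represent. Theory 14 (2011).
\bibitem{XXY} J. Xiao, F. Xu, F. Yang, Motivic cluster multiplication formulas in 2-Calabi--Yau categories, arXiv:2310.04849.
\end{thebibliography}

\end{document}
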